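# The bandwidth threshold for bootstrap confidence intervals in the current status model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which bandwidths the bootstrap gives valid pointwise confidence intervals around the smoothed maximum likelihood estimator (SMLE) in the current status model. Let the estimator have bandwidth $h\ge0$, and let the indicators be resampled from an SMLE with bandwidth $b\ge0$, where zero means no smoothing. At a point where the distribution function has a positive derivative, the bootstrap is consistent if and only if $n\max(h,b)^3\to\infty$. The same criterion, with $b=0$, holds for Efron's bootstrap. In particular, resampling from the unsmoothed MLE works, as conjectured by Groeneboom and Hendrickx. Below the threshold, intervals of nominal level $1-\alpha$ fail with asymptotic probability at least $\alpha^{1/3+o(1)}$ as $\alpha\to0$. We also find the threshold at flat points and cusps, and the exact condition on $b$ under which the bootstrap reproduces the bias.

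## 1. Introduction

In the current status model an event time $X$ with distribution function $F_0$ is never seen. One sees an independent inspection time $T$, with distribution function $G$, and the indicator $\Delta=1_{\{X\le T\}}$. Given $n$ independent copies $(T_i,\Delta_i)$, we want a confidence interval for $F_0$ at a point $t$. The maximum likelihood estimator (MLE) converges at rate $n^{1/3}$ to a multiple of Chernoff's distribution (Groeneboom and Wellner, 1992). Convolving it with a kernel of bandwidth $h$ gives the SMLE. For $h\sim cn^{-1/5}$ the SMLE is asymptotically normal at rate $n^{2/5}$ (Groeneboom, Jongbloed and Witte, 2010, Theorem 4.2).

For the MLE itself, Efron's bootstrap is inconsistent (Abrevaya and Huang, 2005). Kosorok (2008) and Sen, Banerjee and Woodroofe (2010) study the same phenomenon for the Grenander estimator. Sen and Xu (2015) keep the $T_i$ fixed and redraw the indicators from an SMLE with bandwidth $b$. They find this scheme consistent if $n^{1/3}b/\log n\to\infty$ and inconsistent if $b=0$. In the latter case their simulations show serious undercoverage. Cattaneo, Jansson and Nagasawa (2023) restore consistency in another way, by modifying the bootstrapped estimator.

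For the SMLE, Groeneboom and Hendrickx (2016, Theorem 2.1) prove that redrawing the indicators is consistent when $h=b\sim cn^{-1/5}$. They require $f_0=F_0'$ and $g=G'$ to stay away from zero on the whole support, $g'$ to be bounded, and $f_0'$ to be continuous at $t$. They conjecture that resampling from the MLE also works if the intervals are based on a suitable functional. Groeneboom and Hendrickx (2017) prove consistency of Efron's bootstrap, again for $h\sim cn^{-1/5}$. In monotone regression, Groeneboom and Jongbloed (2023) capture the bias by taking $h\asymp n^{-1/5}$ and $b\asymp n^{-1/9}$, following the oversmoothing idea of Härdle and Marron (1991).

These results concern particular choices of $(h,b)$. We give a necessary and sufficient condition that covers all choices, under local assumptions only. The sufficiency part contains the theorem of Groeneboom and Hendrickx (2016) and proves their conjecture. The necessity part shows that below the threshold the intervals really undercover, which is more than inconsistency of the bootstrap distribution.

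Section 2 states the results, Section 3 lists what remains open, and Section 4 contains the proofs.

Several ingredients of the proofs have known precursors. The function $\psi_n$ in Lemma 4.2 comes from Groeneboom, Jongbloed and Witte (2010). Durot and Lopuhaä (2014) and Lopuhaä and Musta (2017) linearize smoothed isotonic estimators by bounding the gap between a cumulative sum diagram and its minorant. We use a local bound on that gap which loses no logarithm. Maximal inequalities for one-sided averages are a standard tool in isotonic regression (see Zhang, 2002), and our localization of the minorant follows Sen, Banerjee and Woodroofe (2010). Undercoverage is proved by the change of measure familiar from large deviation lower bounds.

## 2. Pointwise confidence intervals in the current status model

Fix $t$, and put $p_0=F_0(t)$ and $\sigma_0^2=p_0(1-p_0)$. We always assume:

**(G)** Near $t$, $G$ has a density $g$ of bounded variation, which is continuous and positive at $t$.

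**(K)** The kernel $K$ is a symmetric Lipschitz probability density vanishing outside $[-1,1]$, and $K'$ has bounded variation.

The triweight and Epanechnikov kernels satisfy (K). Except in Theorems 2.3 and 2.4, we also assume:

**(F)** $F_0$ is differentiable at $t$, with derivative $f_0(t)>0$.

The MLE $\hat F_n$ is taken to be the right-continuous step function that vanishes to the left of the observations and jumps only at observation times. For $h\ge0$ put
$$K_h*F(x)=\int K(u)F(x-hu)\,du,\qquad \tilde F_{nh}=K_h*\hat F_n .$$
Then $\tilde F_{nh}$ is the SMLE, and $\tilde F_{n0}=\hat F_n$. The bandwidths $h=h_n\ge0$ and $b=b_n\ge0$ are nonrandom and tend to zero.

### 2.1. The bootstrap schemes

The *model-based bootstrap* keeps the $T_i$ and draws independent indicators $\Delta_i^*\sim\text{Bernoulli}(\tilde F_{nb}(T_i))$. We call $\tilde F_{nb}$ the pilot. *Efron's bootstrap* draws $n$ pairs with replacement from the data, and for this scheme we set $b=0$.

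In both cases $\hat F_n^*$ and $\tilde F_{nh}^*$ are the MLE and SMLE of the new sample, and $P^*$ is probability given the data. We compare
$$Z_n=\tilde F_{nh}(t)-K_h*F_0(t)\qquad\text{and}\qquad Z_n^*=\tilde F_{nh}^*(t)-K_h*\tilde F_{nb}(t).$$
The bootstrap is called *consistent* if
$$\sup_x\,\bigl|P^*(Z_n^*\le x)-P(Z_n\le x)\bigr|\to0\quad\text{in probability}.$$
With $U_\gamma^*=\inf\{x:P^*(Z_n^*\le x)\ge\gamma\}$, the confidence interval is
$$I_n(\alpha)=\bigl[\tilde F_{nh}(t)-U^*_{1-\alpha/2},\ \tilde F_{nh}(t)-U^*_{\alpha/2}\bigr].\tag{2.1}$$

**Theorem 2.1.** *For either scheme, the following are equivalent.*

*(a) $n\max(h,b)^3\to\infty$.*

*(b) The bootstrap is consistent.*

*(c) $P\{K_h*F_0(t)\in I_n(\alpha)\}\to1-\alpha$ for every $\alpha\in(0,1)$.*

So resampling from the MLE is valid exactly when $nh^3\to\infty$. Taking $h=0$ instead shows that the scheme of Sen and Xu (2015) is valid exactly when $nb^3\to\infty$. The passage from $K_h*F_0(t)$ to $F_0(t)$ is discussed in Section 2.5.

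### 2.2. Asymptotic properties above the threshold

Let $W$ be standard two-sided Brownian motion. Let $D$ be the right derivative of the greatest convex minorant of
$$\mathbb X(u)=\sigma_0\,g(t)^{-1/2}W(u)+\tfrac12f_0(t)u^2,\qquad u\in\mathbb R .$$
For $\eta\ge0$ define
$$\xi_\eta=\int K(u)D(\eta u)\,du,\qquad \sigma^2=\frac{\sigma_0^2}{g(t)}\int K(u)^2\,du .$$
The variable $\xi_0$ is the usual Chernoff limit of the MLE. Van der Vaart and van der Laan (2003) studied a related limit for isotonized kernel estimators with bandwidths of order $n^{-1/3}$.

**Theorem 2.2.**

*(a) If $nh^3\to\infty$, then $\sqrt{nh}\,Z_n$ converges in law to $N(0,\sigma^2)$. The conditional law of $\sqrt{nh}\,Z_n^*$ has the same limit, in probability, for either scheme and any $b\to0$.*

*(b) If $n^{1/3}h\to\eta\in[0,\infty)$, then $n^{1/3}Z_n$ converges in law to $\xi_\eta$, which has no atoms. If also $nb^3\to\infty$, the conditional law of $n^{1/3}Z_n^*$ has the same limit, in probability.*

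*(c) For the model-based scheme, these conditional limits hold almost surely if, in addition, $n\max(h,b)^3/\log n\to\infty$ and $h^2\log n\to0$.*

Theorem 2.1 of Groeneboom and Hendrickx (2016) is the case $h=b\sim cn^{-1/5}$ of (a) and (c).

**Remark 2.1.** The proofs apply to any nondecreasing pilot with values in $[0,1]$ that equals $\tilde F_{nb}$ on a fixed neighborhood of $t$. Monotone boundary corrections are therefore covered.

### 2.3. Coverage below the threshold

Here we allow the local behavior considered by Wright (1981).

**(F$_\beta$)** For some $\beta,c_0>0$, $\;F_0(t+u)-F_0(t)\sim c_0\operatorname{sgn}(u)|u|^\beta$ as $u\to0$.

Condition (F) is (F$_1$). Put $\theta_\beta=\int_0^1(1-y^\beta)^2dy$. Then $\theta_\beta<1$, and $\theta_1=1/3$.

**Theorem 2.3.** *Assume (F$_\beta$), and suppose that $n\max(h,b)^{2\beta+1}$ is bounded. For either scheme and every $\theta>\theta_\beta$ there is an $\alpha_0>0$ such that*
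$$\liminf_{n\to\infty}P\{K_h*F_0(t)\notin I_n(\alpha)\}\ge\alpha^\theta,\qquad 0<\alpha<\alpha_0 .$$
*Moreover, the bootstrap is not consistent.*

The reason is that a large error of the MLE tends to come with a long flat piece. A flat piece makes the bootstrap distribution narrow, so the interval is short just when it needs to be long.

### 2.4. Points without a positive derivative

The normal limit does not require differentiability.

**Theorem 2.4.** *Let $F_0$ be continuous at $t$, let $b=O(h)$, and suppose that*
$$\sqrt{nh}\,\{F_0(t+hv)-F_0(t+hu)\}\to\infty\qquad\text{for all real }u<v.\tag{2.2}$$
*Then, for either scheme, $\sqrt{nh}\,Z_n$ and $\sqrt{nh}\,Z_n^*$ have the limits given in Theorem 2.2(a).*

*Under (F$_\beta$) and $b=O(h)$, statements (b) and (c) of Theorem 2.1 are each equivalent to $nh^{2\beta+1}\to\infty$.*

### 2.5. The bias

Suppose now that, for some number $f_0'(t)$,
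$$F_0(t+u)=p_0+f_0(t)u+\tfrac12f_0'(t)u^2+o(u^2).\tag{2.3}$$
Then $K_h*F_0(t)-F_0(t)=O(h^2)$. If $nh^5\to0$, this is negligible on the scale of Theorem 2.2, so above the threshold (2.1) has asymptotically exact level for $F_0(t)$ itself. In particular, resampling from the MLE gives asymptotically exact intervals for $F_0(t)$ throughout the range $n^{-1/3}\ll h\ll n^{-1/5}$.

To reach $h\asymp n^{-1/5}$, one compares instead
$$V_n=\tilde F_{nh}(t)-F_0(t)\qquad\text{and}\qquad V_n^*=\tilde F_{nh}^*(t)-\tilde F_{nb}(t).$$

**Theorem 2.5.** *Assume (2.3) and $nh^5=O(1)$. For the model-based scheme, $\sup_x|P^*(V_n^*\le x)-P(V_n\le x)|\to0$ in probability if and only if*
$$b/\max(h,n^{-1/3})\to\infty.\tag{2.4}$$
*In that case the interval (2.1), formed with the quantiles of $V_n^*$, covers $F_0(t)$ with probability tending to $1-\alpha$.*

Groeneboom and Jongbloed (2023) already point out, in monotone regression, that a pilot bandwidth of order $n^{-1/5}$ is too small when $h\asymp n^{-1/5}$.

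## 3. Concluding remarks

At a regular point the bootstrap needs smoothing on a scale larger than $n^{-1/3}$. It does not matter whether that smoothing is applied to the estimator or to the pilot. The two bandwidths play different roles only if the bootstrap must also reproduce the bias.

Some questions are not settled here. Necessity is proved under (F$_\beta$), not for arbitrary $F_0$. The logarithmic conditions for almost sure convergence are only shown to be sufficient. Theorem 2.3 concerns all sufficiently small $\alpha$, rather than a prescribed level such as $0.05$, and we do not claim that its exponent is optimal.

## 4. Appendix

All statements apply equally along subsequences. The letter $C$ denotes a finite constant that may change from line to line.

### 4.1. Proof of Theorems 2.1, 2.2 and 2.4

Let $x_1,\dots,x_n$ be fixed points, let $N(I)$ count those in $I$, and put $\mathbb G_n=N/n$. Given responses $Y_i\in\{0,1\}$ and weights $w_i\ge0$, let $\hat F$ be the weighted MLE, with points of weight zero deleted. By the convex minorant characterization (Groeneboom and Wellner, 1992), the signed measure $\Gamma=n^{-1}\sum_i w_i\{Y_i-\hat F(x_i)\}\delta_{x_i}$ satisfies
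$$\Gamma(-\infty,x]\ge0\ \text{ for all }x,\qquad \Gamma(-\infty,\tau)=0\ \text{ if }\hat F\text{ jumps at }\tau\text{ or }\tau=\infty.\tag{4.1}$$

For $u<x<v$ define the events
$$E^+(x,v,a)=\Bigl\{\sum_{x_i\in[y,v]}w_i(Y_i-a)\ge0\text{ for some }y\le x\Bigr\},$$
$$E^-(u,x,a)=\Bigl\{\sum_{x_i\in(u,y]}w_i(Y_i-a)\le0\text{ for some }y\ge x\Bigr\}.$$
Let $k(a,a_0)=a\log\frac a{a_0}+(1-a)\log\frac{1-a}{1-a_0}$ and $j=1-e^{-k}$. As $a,a_0\to p_0$,
$$j(a,a_0)\sim k(a,a_0)\sim(a-a_0)^2/(2\sigma_0^2).\tag{4.2}$$
By multinomial weights we mean the counts of $n$ draws with replacement from $\{1,\dots,n\}$.

**Lemma 4.1.** *Let $0<a,a_0<1$.*

*(i) $\{\hat F(x)\ge a\}\subset E^+(x,v,a)$ and $\{\hat F(x)\le a\}\subset E^-(u,x,a)$.*

*(ii) Suppose that one of the following holds:*

- *(B) $w_i=1$, and the $Y_i$ are independent Bernoulli$(p_i)$ variables;*
- *(M) $Y_i=p_i\in\{0,1\}$ are fixed, and the weights are multinomial.*

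*If $a_0<a$ and $\sum_{x_i\in[y,v]}(p_i-a_0)\le0$ for all $y\le x$, then*
$$P\{E^+(x,v,a)\}\le C_0\exp\{-N(x,v]\,j(a,a_0)\}.$$
*If $a<a_0$ and $\sum_{x_i\in(u,y]}(p_i-a_0)\ge0$ for all $y\ge x$, then*
$$P\{E^-(u,x,a)\}\le C_0\exp\{-N(u,x]\,j(a,a_0)\}.$$
*In case (B), $C_0=1$. In case (M), $C_0=2(n/m)^{1/2}$, where $m=N(v,\infty)$ in the first bound and $m=N(-\infty,u]$ in the second.*

An *array* consists, for each $n$, of fixed points $x_i$, a fixed nondecreasing function $F_n$ with values in $[0,1]$, and independent responses $Y_i\sim\text{Bernoulli}(F_n(x_i))$. Its weights are either all one, or multinomial and independent of the responses. We use three arrays:

- the original sample given the $T_i$, with $F_n=F_0$ and unit weights;
- Efron's sample given the $T_i$, with $F_n=F_0$ and multinomial weights;
- the model-based sample given the data, with $F_n=\tilde F_{nb}$ and unit weights.

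Consider a scale $s=s_n\to0$ with $ns\to\infty$. Put $J_R=[t-Rs,t+Rs]$, and let $\omega_n(R)$ be the supremum of $|\mathbb G_n(I)-G(I)|$ over intervals $I\subset J_R$. At scale $s$, we say that:

- the design is *regular* if $\mathbb G_n(-\infty,t]\to G(t)$ and $\omega_n(R)=o(s)$ for every $R$;
- $F_n$ is *linear* if $F_n(t)\to p_0$ and $\{F_n(t+su)-F_n(t)\}/s\to f_0(t)u$ for every $u$;
- $F_n$ is *steep* if $F_n(t+su)\to p_0$ for every $u$, and $\sqrt{ns}\{F_n(t+sv)-F_n(t+su)\}\to\infty$ for all $u<v$.

A linear sequence is steep when $ns^3\to\infty$. By monotonicity, each of these properties reduces to countably many limits. So if it holds in probability, every subsequence has a further subsequence along which it holds almost surely. We use this without further comment to apply results on arrays conditionally.

For the observation times $x_i=T_i$, we have
$$\omega_n(R)=O_p\bigl(\sqrt{s/n}\bigr),\qquad \omega_n(R)=O\bigl(\sqrt{s\log n/n}\bigr)\ \text{ a.s. if }ns/\log n\to\infty.\tag{4.3}$$
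This follows from Bernstein's inequality for $N(J_R)$ and the Dvoretzky–Kiefer–Wolfowitz inequality given $N(J_R)$.

Suppose that the design is regular and $F_n(t+su)\to p_0$ for every $u$. Then, for $u<v$ and $z>0$, each of the events
$$\hat F(t+su)\ge F_n(t+sv)+\frac z{\sqrt{ns}},\qquad \hat F(t+sv)\le F_n(t+su)-\frac z{\sqrt{ns}}\tag{4.4}$$
has limiting upper probability at most $Ce^{-(v-u)z^2/C}$, with $C$ free of $u,v,z$.

For unit weights this is Lemma 4.1 in case (B), together with (4.2). For multinomial weights, first apply case (B) with $z/2$ to the unweighted responses. Outside the resulting event $E^\pm$, these responses satisfy the hypothesis of case (M). Apply that case conditionally on them, with the other $z/2$. The factor $C_0$ stays bounded because $0<G(t)<1$.

**Lemma 4.2.** *In an array, let the design be regular and $F_n$ steep at scale $s$. Suppose that, for every $R$,*
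$$\omega_n(R)\{F_n(t+Rs)-F_n(t-Rs)\}=o\bigl(\sqrt{s/n}\bigr).\tag{4.5}$$
*Let the functions $L_n$ vanish outside a fixed compact interval and have uniformly bounded variation. Put $\psi_n(x)=L_n((x-t)/s)/\{sg(x)\}$. Then*
$$\int L_n(u)(\hat F-F_n)(t+su)\,du=\frac1n\sum_iw_i\psi_n(x_i)\{Y_i-F_n(x_i)\}+o_p\bigl((ns)^{-1/2}\bigr).$$
*For unit weights, $\sqrt{ns}$ times the left side is $O_p(1)$. If also $L_n\to L$ in $L_2$, it converges in law to $N(0,\sigma_0^2\int L^2/g(t))$.*

**Lemma 4.3.** *In an array with unit weights, let the design be regular and $F_n$ linear at scale $s=n^{-1/3}$. If $h/s\to\eta\in[0,\infty)$, then $n^{1/3}K_h*(\hat F-F_n)(t)$ converges in law to $\xi_\eta$. The law of $\xi_\eta$ has no atoms.*

For $h=0$, Lemma 4.3 is essentially Theorem 2.1 of Sen and Xu (2015).

**Lemma 4.4.**

*(i) Under (F), if $n\max(s,b)^3\to\infty$, then $\tilde F_{nb}$ is linear at scale $s$, in probability. This holds almost surely if $n\max(s,b)^3/\log n\to\infty$.*

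*(ii) If $F_0$ is steep at scale $h$ and $b=O(h)$, then $\tilde F_{nb}$ is steep at scale $h$, in probability.*

The lemmas are proved in Sections 4.4–4.7.

*Proof of Theorem 2.2 and of the first part of Theorem 2.4.* Take $s=h$ in Theorem 2.2(a) and in Theorem 2.4. Then $F_0$ is steep, and by Lemma 4.4 the pilot is steep in probability. By (4.3), regularity of the design and (4.5) hold in probability for both. Lemma 4.2 with $L_n=K$ gives the limits of $Z_n$ and of the model-based $Z_n^*$.

For Efron's scheme put $\zeta_i=\psi_n(T_i)\{\Delta_i-F_0(T_i)\}$. Subtracting the expansions for the two kinds of weights gives
$$Z_n^*=n^{-1}\sum_i(w_i-1)\zeta_i+o_p\bigl((nh)^{-1/2}\bigr).$$
By Markov's inequality, the remainder is also conditionally negligible, in probability. Given the data, the leading term is a centered mean of $n$ independent draws from the $\zeta_i$. We have $\max_i|\zeta_i|=O(1/h)$, and Chebyshev's inequality gives
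$$hn^{-1}\sum_i\zeta_i^2\to\sigma^2,\qquad h\Bigl(n^{-1}\sum_i\zeta_i\Bigr)^2\to0$$
in probability. Lindeberg's theorem now gives the conditional normal limit.

Theorem 2.2(b) follows from (4.3), Lemma 4.3 and Lemma 4.4(i), with $s=n^{-1/3}$.

Under the conditions of Theorem 2.2(c), the design is regular and the pilot is linear almost surely, at the scales just used. For $s=h$, the left side of (4.5) is then almost surely $O(h\sqrt{h\log n/n})=o(\sqrt{h/n})$. So Lemmas 4.2 and 4.3 apply along almost every data sequence. ∎

*Proof of Theorem 2.1 and of the second part of Theorem 2.4.* Assume (a). Every subsequence has a further subsequence to which Theorem 2.2(a) or (b) applies. Along it, after the same scaling, $Z_n$ and $Z_n^*$ have the same continuous limit law. Pólya's theorem gives (b).

If $H_n^*$ is the conditional distribution function of $Z_n^*$, it follows that $H_n^*(Z_n)$ and $H_n^*(Z_n-)$ are asymptotically uniform on $[0,1]$. Hence $P(U^*_{\alpha/2}\le Z_n\le U^*_{1-\alpha/2})\to1-\alpha$, which is (c).

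If (a) fails, Theorem 2.3 applies along a subsequence, with $\beta=1$ and $\theta=1/2$. Then (b) and (c) both fail.

Under (F$_\beta$), the condition $nh^{2\beta+1}\to\infty$ implies (2.2). The same argument, with any $\theta\in(\theta_\beta,1)$, therefore finishes the proof of Theorem 2.4. ∎

### 4.2. Proof of Theorem 2.3

Put $\rho=n^{-1/(2\beta+1)}$, and choose $C_1$ with $h,b\le C_1\rho$. Fix $\varepsilon\in(0,1/5)$ so small that
$$(\theta_\beta+12\varepsilon)/(1-4\varepsilon)^3<\theta.\tag{4.6}$$
Let $A$ be a constant with $C_1/A\le\varepsilon$ and $(C_1/A)^\beta\le\varepsilon/2$. It will be chosen in terms of $\alpha$. Define
$$s=A\rho,\qquad t_y=t+ys,\qquad \lambda=c_0s^\beta,\qquad a_1=F_0(t_1),\qquad \Lambda=\frac{g(t)\,ns\lambda^2}{2\sigma_0^2}.$$
Since $ns\lambda^2=c_0^2A^{2\beta+1}$, the number $\Lambda$ does not depend on $n$. We have $h,b\le\varepsilon s$. By (F$_\beta$), for large $n$,
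$$a_1-K_h*F_0(t)\ge(1-\varepsilon)\lambda.\tag{4.7}$$
Let $\Omega_n$ be the event that the original sample avoids both
$$E^-(t_{-3\varepsilon},t_{-2\varepsilon},a_1-\varepsilon\lambda)\qquad\text{and}\qquad E^+(t_{1-\varepsilon},t_1,a_1+\varepsilon\lambda).$$

*Step 1: on $\Omega_n$ the interval fails.* By Lemma 4.1(i), on $\Omega_n$ we have
$$a_1-\varepsilon\lambda<\hat F_n<a_1+\varepsilon\lambda\qquad\text{on }[t_{-2\varepsilon},t_{1-\varepsilon}].$$
Thus $\tilde F_{nh}(t)$ and $K_h*\tilde F_{nb}(t)$ both exceed $a_1-\varepsilon\lambda$, and (4.7) gives $Z_n\ge(1-2\varepsilon)\lambda$. Consequently $Z_n^*\ge Z_n$ implies
$$\hat F_n^*(t_\varepsilon)\ge\tilde F_{nh}^*(t)\ge a:=a_1+(1-3\varepsilon)\lambda .$$

Apply Lemma 4.1 given the data, with $x=t_\varepsilon$ and $a_0=a_1+\varepsilon\lambda$.

- For the model-based scheme, use case (B) with $v=t_{1-2\varepsilon}$. The hypothesis holds because the pilot is at most $a_0$ on $(-\infty,v]$.
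- For Efron's scheme, use case (M) with $v=t_1$. The hypothesis holds because the data avoid $E^+(t_{1-\varepsilon},t_1,a_0)$.

In both cases (4.2) and (4.3) give
$$N(x,v]\,j(a,a_0)\ge(1-3\varepsilon)(1-4\varepsilon)^2\Lambda+o_p(1).$$
Put $C_2=3\{1-G(t)\}^{-1/2}$. On $\Omega_n$, outside an event of vanishing probability, we obtain
$$P^*(Z_n^*\ge Z_n)<C_2\exp\{-(1-4\varepsilon)^3\Lambda\}.$$
For small $\alpha$ we may choose $A$ so that the right side equals $\alpha/2$, that is,
$$\Lambda=(1-4\varepsilon)^{-3}\log(2C_2/\alpha).\tag{4.8}$$
The inequality $P^*(Z_n^*\ge Z_n)<\alpha/2$ implies $Z_n>U^*_{1-\alpha/2}$. Therefore
$$P(Z_n>U^*_{1-\alpha/2})\ge P(\Omega_n)-o(1).\tag{4.9}$$

*Step 2: $\Omega_n$ is not too rare.* Let $F_1$ equal $a_1$ on $[t_{-3\varepsilon},t_1)$ and $F_0$ elsewhere. This is a distribution function. Let $Q_n$ be the law of the sample when $F_0$ is replaced by $F_1$.

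Under $Q_n$, the success probabilities are at most $a_1$ up to $t_1$, and at least $a_1$ beyond $t_{-3\varepsilon}$. Lemma 4.1 in case (B), with (4.2) and (4.3), gives
$$\liminf_n Q_n(\Omega_n)\ge1-2e^{-\varepsilon^3\Lambda}.$$
By (4.2), the Kullback–Leibler divergence of $Q_n$ from the true law of the sample satisfies
$$\mathrm{KL}_n=n\int_{[t_{-3\varepsilon},t_1)} k(a_1,F_0)\,dG\ \longrightarrow\ \Lambda\int_{-3\varepsilon}^1\{1-\operatorname{sgn}(y)|y|^\beta\}^2dy\le(\theta_\beta+12\varepsilon)\Lambda .$$
The data processing inequality for the partition $\{\Omega_n,\Omega_n^c\}$ gives
$$Q_n(\Omega_n)\log\{1/P(\Omega_n)\}\le\mathrm{KL}_n+\log2 .$$
Hence, for large $\Lambda$,
$$\limsup_n\log\frac1{P(\Omega_n)}\le\frac{(\theta_\beta+12\varepsilon)\Lambda+\log2}{1-2e^{-\varepsilon^3\Lambda}}.$$
By (4.6) and (4.8), the right side is below $\theta\log(1/\alpha)$ for all small $\alpha$. With (4.9), this yields
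$$\liminf_nP(Z_n>U^*_{1-\alpha/2})\ge\alpha^\theta,\tag{4.10}$$
which proves the coverage statement.

Finally, suppose that the bootstrap were consistent. For each small $\delta>0$, with probability tending to one, $U^*_{1-\alpha/2}$ would be at least the $(1-\alpha/2-\delta)$-quantile of $Z_n$. Then $\limsup_nP(Z_n>U^*_{1-\alpha/2})\le\alpha/2$, contradicting (4.10) for $\theta<1$. ∎

### 4.3. Proof of Theorem 2.5

Put $\ell=\max(h,n^{-1/3})$ and $\mu_2=\int u^2K(u)\,du$. Write $V_n=Z_n+B_n$ and $V_n^*=Z_n^*+B_n^*$, where
$$B_n=K_h*F_0(t)-F_0(t),\qquad B_n^*=K_h*\tilde F_{nb}(t)-\tilde F_{nb}(t).$$
By (2.3), $B_n=\frac12f_0'(t)\mu_2h^2+o(h^2)$.

*Sufficiency.* Assume (2.4). We have $B_n^*=\int L_n(y)\hat F_n(t+by)\,dy$, with $L_n=K_{h/b}*K-K$. For large $n$, these functions vanish outside $[-2,2]$ and have uniformly bounded variation. They also satisfy
$$\int L_n(y)\,dy=\int yL_n(y)\,dy=0,\qquad\int y^2L_n(y)\,dy=\mu_2\frac{h^2}{b^2},\qquad\int|L_n|\le C\frac{h^2}{b^2}.$$
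The last bound follows from the symmetry of $K$ and the inequality $\|K(\cdot+\delta)+K(\cdot-\delta)-2K\|_1\le C\delta^2$, which holds because $K'$ has bounded variation.

Lemma 4.2 at scale $b$, together with (2.3), gives
$$B_n^*=\int L_n(y)F_0(t+by)\,dy+O_p\bigl((nb)^{-1/2}\bigr)=B_n+o(h^2)+O_p\bigl((nb)^{-1/2}\bigr).$$
Since $\sqrt{n\ell}\,h^2=O(1)$ and $\ell/b\to0$, we get $\sqrt{n\ell}(B_n^*-B_n)\to0$ in probability. Consistency and exact coverage follow from Theorem 2.2, as in the proof of Theorem 2.1.

*Necessity.* If (2.4) fails, pass to a subsequence along which $b=O(\ell)$ and $nh^3$ either is bounded or tends to infinity.

In the first case $n\max(h,b)^3$ is bounded, and Section 4.2 applies to $V_n$ and $V_n^*$. Indeed, (4.7) also holds with $F_0(t)$ in place of $K_h*F_0(t)$, and $\tilde F_{nb}(t)>a_1-\varepsilon\lambda$ on $\Omega_n$. So the bootstrap is inconsistent.

In the second case we may assume $b/h\to\kappa\in[0,\infty)$. By Theorem 2.2(a), consistency would force $\sqrt{nh}(B_n^*-B_n)\to0$ in probability. Up to a nonrandom term, $B_n^*-B_n$ equals $B_{n1}-B_{n2}$, where
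$$B_{n1}=K_h*K_b*(\hat F_n-F_0)(t),\qquad B_{n2}=K_b*(\hat F_n-F_0)(t).$$

If $\kappa>0$, apply Lemma 4.2 at scale $h$. The limiting function is $L=K*K_\kappa-K_\kappa$, where $K_\kappa(u)=K(u/\kappa)/\kappa$. It is nonzero, since its second moment is $\mu_2$. Thus $\sqrt{nh}(B_{n1}-B_{n2})$ has a nondegenerate normal limit.

If $\kappa=0$, then $\ell'=\max(b,n^{-1/3})=o(h)$, and Lemma 4.2 gives $\sqrt{n\ell'}B_{n1}\to0$ in probability. By Theorem 2.2, with $b$ in the role of $h$, the variable $\sqrt{n\ell'}B_{n2}$ has a continuous limit law along a further subsequence.

In neither case can $\sqrt{nh}(B_{n1}-B_{n2})$ be within $o_p(1)$ of a nonrandom sequence. ∎

### 4.4. Proof of Lemma 4.1

(i) If $\hat F(x)\ge a$, let $\tau\le x$ be the last jump point of $\hat F$ up to $x$. By (4.1), $\Gamma[\tau,v]\ge0$. Since $\hat F\ge a$ on $[\tau,v]$, the event $E^+$ occurs, with $y=\tau$.

If $\hat F(x)\le a$, let $\tau'$ be the first jump point beyond $x$, or $\infty$ if there is none. Then $\Gamma(u,\tau')\le0$ and $\hat F\le a$ on $(u,\tau')$, so $E^-$ occurs.

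(ii) Let $a_0<a$, and define
$$\gamma=\log\frac{a(1-a_0)}{a_0(1-a)}>0,\qquad \chi(p)=pe^{\gamma(1-a)}+(1-p)e^{-\gamma a}-1 .$$
The function $\chi$ is affine and increasing, and direct substitution gives $\chi(a_0)=-j(a,a_0)$.

In case (M), first replace the weights by independent Poisson(1) variables. In both cases we then have
$$\mathbb E\,e^{\gamma w_i(Y_i-a)}\le e^{\chi(p_i)}.$$
So the products of the factors $\exp\{\gamma w_i(Y_i-a)-\chi(p_i)\}$, taken from $v$ leftwards with ties ordered arbitrarily, form a nonnegative supermartingale starting at one.

On $E^+$ there is a $y\le x$ for which the logarithm of the product over $[y,v]$ is at least
$$-\sum_{x_i\in[y,v]}\chi(p_i)\ \ge\ -N[y,v]\,\chi(a_0)\ \ge\ N(x,v]\,j(a,a_0).$$
The maximal inequality for nonnegative supermartingales gives the bound with $C_0=1$.

Multinomial weights are independent Poisson weights conditioned to have sum $n$. The event $E^+$ does not involve the $m$ weights to the right of $v$. Let $\Pi_m$ denote a Poisson($m$) variable. The joint law of the other weights has density, relative to the Poisson law, at most
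$$\max_iP(\Pi_m=i)/P(\Pi_n=n)\le2(n/m)^{1/2},$$
by Stirling's formula. This proves the bound in case (M).

For $a<a_0$, the number $\gamma$ is negative and $\chi$ is decreasing. The same argument applies to products taken from $u$ rightwards. ∎

### 4.5. Proof of Lemma 4.2

Suppose that $\varphi$ vanishes outside an interval $J$ and has total variation $\mathrm{TV}(\varphi)$ on $\mathbb R$. For every finite signed measure $\nu$,
$$\Bigl|\int\varphi\,d\nu\Bigr|\le\mathrm{TV}(\varphi)\sup_{I\subset J}|\nu(I)|,\tag{4.11}$$
where $I$ runs over intervals. To see this, write $\varphi$ as a difference of its two monotone parts and integrate over their level sets.

Let the $L_n$ vanish outside $[-R,R]$. By (G), the supremum and the total variation of $\psi_n$ are $O(1/s)$. Put
$$\mathbb G_n^w=n^{-1}\sum_iw_i\delta_{x_i},\qquad M=n^{-1}\sum_iw_i\{Y_i-F_n(x_i)\}\delta_{x_i}.$$
The left side of the expansion in the lemma equals
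$$\int\psi_n(\hat F-F_n)\,dG=\int\psi_n\,dM-\int\psi_n\,d\Gamma-\int\psi_n(\hat F-F_n)\,d(\mathbb G_n^w-G).\tag{4.12}$$
We show that the last two terms are $o_p((ns)^{-1/2})$.

*The third term.* Let $d_n=F_n(t+(R+1)s)-F_n(t-(R+1)s)$. By steepness, $d_n\to0$ and $\sqrt{ns}\,d_n\to\infty$. By (4.4) and monotonicity, the supremum and the variation of $\hat F-F_n$ on $J_R$ are $O_p(d_n)$. Also,
$$\sup_{I\subset J_R}|\mathbb G_n^w(I)-G(I)|\le\omega_n(R)+O_p\bigl(\sqrt{s/n}\bigr),$$
by the argument for (4.3) applied to draws from $\mathbb G_n$. By (4.11) and (4.5), the third term is
$$O_p\bigl(s^{-1}d_n\{\omega_n(R)+\sqrt{s/n}\}\bigr)=o_p\bigl((ns)^{-1/2}\bigr).$$

*The second term.* Fix $\delta\in(0,1)$, and cover $J_{R+3}$ by at most $C/\delta$ consecutive cells of length $\delta s$. By (4.4) and steepness, with probability tending to one $\hat F$ has a jump in every cell. We work on this event.

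Let $m_n$ be the supremum of $|M(I)|$ over intervals $I$ contained in a single cell. For $x\in J_{R+1}$, let $\tau\le x<\tau'$ be consecutive jump points of $\hat F$. They lie in one cell or in two adjacent cells.

If $F_n(x)\le\hat F(x)$, then $F_n\le\hat F$ on $[\tau,x]$, and (4.1) gives
$$0\le\Gamma(-\infty,x]=\Gamma[\tau,x]\le M[\tau,x]\le2m_n .$$
Otherwise $F_n\ge\hat F$ on $(x,\tau')$, and
$$0\le\Gamma(-\infty,x]=-\Gamma(x,\tau')\le-M(x,\tau')\le2m_n .$$
By (4.11), it follows that $|\int\psi_n\,d\Gamma|\le Cm_n/s$.

Given the weights, the summands of $M$ are independent and centered. Doob's $L_4$ inequality, the bound $\mathbb E w_i^4\le15$ and regularity of the design give, for large $n$,
$$\mathbb E\,m_n^4\le\frac C{n^4}\sum_{\text{cells}}\mathbb E\Bigl(\sum_{x_i\in\text{cell}}w_i^2\Bigr)^2\le\frac C{n^4}\sum_{\text{cells}}N(\text{cell})^2\le C\delta\,\frac{s^2}{n^2}.$$
Here $C$ does not depend on $\delta$. Hence, for every $z>0$,
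$$\limsup_nP\Bigl\{\sqrt{ns}\,\Bigl|\int\psi_n\,d\Gamma\Bigr|>z\Bigr\}\le C\delta/z^4 .$$
Letting $\delta\to0$ proves the expansion.

For unit weights, $\sqrt{ns}\int\psi_n\,dM$ is a sum of independent centered variables bounded by $C(ns)^{-1/2}$. By (4.11) and regularity, its variance is
$$s\int\psi_n^2F_n(1-F_n)\,d\mathbb G_n=\frac{\sigma_0^2}{g(t)}\int L_n^2+o(1).$$
Chebyshev's inequality and Lindeberg's theorem finish the proof. ∎

### 4.6. Proof of Lemma 4.3

Put $\phi_n(u)=\{\hat F(t+su)-F_n(t)\}/s$. Linearity of $F_n$ and symmetry of $K$ give $K_h*F_n(t)-F_n(t)=o(s)$. It is therefore enough to find the limit of $\int K(u)\phi_n(hu/s)\,du$.

With $e_i(u)=1\{x_i\le t+su\}-1\{x_i\le t\}$, define
$$\mathbb A_n(u)=\frac1{ns}\sum_ie_i(u),\qquad\mathbb X_n(u)=\frac1{ns^2}\sum_i\{Y_i-F_n(t)\}e_i(u).$$
Uniformly on compacta, $\mathbb A_n(u)\to g(t)u$ and $\mathbb E\,\mathbb X_n(u)\to\frac12g(t)f_0(t)u^2$. Also $\operatorname{var}\mathbb X_n(u)\to g(t)\sigma_0^2|u|$.

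The summands are independent and uniformly small, so Donsker's theorem for triangular arrays gives $\mathbb X_n\to g(t)\mathbb X$ in law. Passing to a Skorokhod representation, we may assume that this convergence holds almost surely, uniformly on compacta.

Let $R>R_0=\eta+1$. Define $\phi_n^R$ like $\phi_n$, but using only the design points in $(t-Rs,t+Rs]$. Apart from its initial zero piece, $\phi_n^R(u)$ is the left slope at $\mathbb A_n(u)$ of the convex minorant of the diagram
$$\{(\mathbb A_n(y),\mathbb X_n(y)):|y|\le R\}.$$
Let $D^R$ be the right derivative of the convex minorant of $\mathbb X$ on $[-R,R]$.

The diagrams converge uniformly. Hence their minorants converge in the interior, and so do the slopes at points where the limit is differentiable. That is, $\phi_n^R(u_n)\to D^R(u)$ whenever $u_n\to u\in(-R,R)$ and $D^R$ is continuous at $u$.

By (4.4), $\phi_n(u)-f_0(t)u=O_p(1)$, with a limiting tail bound that does not depend on $u$. So $\phi_n$ jumps in both $(-R,-R_0]$ and $(R_0,R]$, with probability tending to one as first $n\to\infty$ and then $R\to\infty$. On this event the full diagram touches its minorant on both sides, and $\phi_n=\phi_n^R$ on $[-R_0,R_0]$.

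Likewise, since $\mathbb X(u)/|u|\to\infty$ as $|u|\to\infty$, almost surely $D=D^R$ on $[-R_0,R_0]$ for all large $R$.

The function $D$ has at most countably many jumps. Since $D(u)-f_0(t)u$ is stationary, Fubini's theorem shows that $D$ is almost surely continuous at $0$, which is needed when $\eta=0$. Dominated convergence, followed by $R\to\infty$, gives
$$\int K(u)\phi_n(hu/s)\,du\to\xi_\eta$$
in probability on the representation space.

It remains to exclude atoms. Let $\xi(z)$ be $\xi_\eta$ computed from the path $u\mapsto\mathbb X(u)+z\arctan u$. For $z<z'$, choose $R$ so large that the minorants of both paths agree on $[-R_0,R_0]$ with their versions on $[-R,R]$. The formula
$$D^R(u)=\inf_{u<y'\le R}\ \sup_{-R\le y\le u}\frac{\mathbb X(y')-\mathbb X(y)}{y'-y},$$
applied to the two paths, shows that $\xi(z')\ge\xi(z)+(z'-z)/(1+R^2)$.

For a fixed $x$, the events $\{\xi(z)=x\}$ are therefore disjoint as $z$ varies, and all but countably many have probability zero. By the Cameron–Martin theorem, the laws of the shifted paths are mutually absolutely continuous. Hence $P\{\xi(0)=x\}=0$. ∎

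### 4.7. Proof of Lemma 4.4

(i) Put $r=\max(s,b)$ and $\phi_n(u)=\{\hat F_n(t+ru)-p_0\}/r$. Since $(nr)^{-1/2}=o(r)$, (4.4) at scale $r$ and (F) give $\phi_n(u)\to f_0(t)u$ in probability for every $u$.

Suppose that $nr^3/\log n\to\infty$. Then the design is almost surely regular at scale $r$. Given the $T_i$, apply Lemma 4.1 with $|a-a_0|=\varepsilon r$, on intervals of length $\varepsilon r$. The resulting probabilities are at most $\exp(-\varepsilon^3nr^3/C)$ for large $n$, and so are summable. The convergence therefore holds almost surely.

In both cases the convergence is locally uniform, by monotonicity. Consequently
$$\{\tilde F_{nb}(t+ru)-p_0\}/r=K_{b/r}*\phi_n(u)\to f_0(t)u$$
locally uniformly. This proves the claim along the indices with $s\ge b$. Along those with $s<b=r$,
$$\tilde F_{nb}'(t+bu)=\int K'(u-y)\phi_n(y)\,dy\to f_0(t)$$
locally uniformly. Integrating from $t$ to $t+su$ proves the claim there too.

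(ii) By (4.4), $\hat F_n$ is steep at scale $h$, in probability. Since $b=O(h)$, it follows that $\tilde F_{nb}(t+hu)\to p_0$ in probability for every $u$.

For $u<v$, the increment $\tilde F_{nb}(t+hv)-\tilde F_{nb}(t+hu)$ is an average of increments of $\hat F_n$ over intervals of length $h(v-u)$, all lying within distance $Ch$ of $t$. Each such interval contains one of a bounded number of grid cells of length $h(v-u)/2$. The smallest increment of $\hat F_n$ over these cells, multiplied by $\sqrt{nh}$, tends to infinity in probability. ∎
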